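\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}

\begin{document}
\title{Hooks and Connection Coefficients of Jack and Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anshelevich and Huang, extending a conjecture of Haglund, predict that
Jack polynomials with parameter $\alpha$ expand positively in those with
parameter $k\alpha$ for every positive integer $k$. We prove this, for all
$\alpha$ and $k$, whenever one of the two partitions is a hook. We also find
all changes of the two Macdonald parameters that have the same property.
The conjecture for arbitrary pairs of partitions is not settled here.
\end{abstract}

\section{Introduction}

\subsection{}

Let $P_\lambda(q,t)$ and $P^{(\alpha)}_\lambda$ be the monic Macdonald and
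Jack symmetric functions, in the notation of \cite{Mac}. For real parameters
$0<Q,T,q,t<1$ and $\alpha,k>0$, define connection coefficients by
\begin{equation}\label{defc}
P_\lambda(Q,T)=\sum_\mu c_{\lambda\mu}\,P_\mu(q,t)\,,\qquad
P^{(\alpha)}_\lambda=\sum_\mu d_{\lambda\mu}\,P^{(k\alpha)}_\mu\,.
\end{equation}
Here and below $|\lambda|=|\mu|$.

A conjecture of Haglund, see \cite{AHW,Yoo}, says that the Schur coefficients
of the normalized integral form $J_\lambda(q,q^k)/(1-q)^{|\lambda|}$ are
polynomials in $q$ with nonnegative coefficients. At $q=1$ it predicts that
$P^{(1/k)}_\lambda$ is Schur positive. Anshelevich and Huang \cite{AH}
conjecture more generally that
\begin{equation}\label{conj}
d_{\lambda\mu}\ge 0\quad\text{for all }\alpha>0,\quad
k\in\N=\{1,2,\dots\}\,.
\end{equation}

\subsection{}

In \cite{AH}, the inequality \eqref{conj} is proved for $k=2$ and
$\alpha\in\{\frac12,1\}$, using Gelfand pairs, and for $\alpha=1$ when
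$\lambda$ is a hook. The second result goes back to formulas of Yoo
\cite{Yoo}. Other cases of Haglund's conjecture are treated in
\cite{Bh,Yoo}. In all of these, one of the two bases is the Schur basis.
For general parameters, one of the vanishing integrals of Rains and Vazirani
\cite{RV} bears on the case of $k=2$ and rectangular $\lambda$.

We treat hooks with no restriction on the parameters. This falls short of the
full conjecture: our arguments do not decide the sign of $d_{\lambda\mu}$ for
a general pair of partitions that both contain $(2,2)$.

\subsection{}

For $k\in\N$, call a pair $(\lambda,\mu)$ \emph{$k$-close} in either of the
following situations:
\begin{align}
&\lambda\text{ is a hook}, &&\lambda'_1\le\mu'_1\le\lambda'_1+k-1, &&\mu'_2\le k\,;
\label{close1}\\
&\mu\text{ is a hook}, &&\mu_1\le\lambda_1\le\mu_1+k-1, &&\lambda_2\le k\,.
\label{close2}
\end{align}
The two conditions agree when both partitions are hooks. Our main result is
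the following

\begin{Theorem}\label{t_main}
For $0<Q,T,q,t<1$, the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $c_{\lambda\mu}\ge0$ whenever $\lambda$ is a single row.
\item[\textup{(b)}] $c_{\lambda\mu}\ge0$ whenever $\lambda$ or $\mu$ is a hook.
\item[\textup{(c)}] For one of the two orderings $(u,v)$ of $T$ and $q$, either
\begin{equation}\label{fam1}
u\in Q^{\N}\,,\quad v\in t^{\N}\,,
\end{equation}
or
\begin{equation}\label{fam2}
u\in Q^{\N}\cap t^{\N}\,,\quad v=Q^it^j\ \text{ with integers } i,j\ge0\,.
\end{equation}
\end{enumerate}
When they hold, the number
\begin{equation}\label{defk}
k=\frac{\log T\,\log q}{\log Q\,\log t}
\end{equation}
is an integer, and a coefficient in \textup{(b)} is nonzero if and only if
$(\lambda,\mu)$ is $k$-close.
\end{Theorem}

The family \eqref{fam1} contains the direct analog $Q=q$, $T=t^k$ of
\eqref{conj}. An example from \eqref{fam2} that is not in \eqref{fam1} is
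$$
(Q,T)=(r^2,r^6)\,,\qquad (q,t)=(r^5,r^3)\,,\qquad 0<r<1\,,
$$
for which $k=5$.

\subsection{}

For Jack polynomials we have the parallel statement, together with an explicit
formula. Put $\beta=k\alpha$, and write the Pieri rule as
$$
e_\ell\,P^{(\beta)}_\kappa=\sum_\mu\psi'_{\mu/\kappa}\,P^{(\beta)}_\mu\,.
$$
The sum is over vertical strips $\mu/\kappa$ of size $\ell$, and
$\psi'_{\mu/\kappa}>0$, see \cite[VI.10]{Mac}. Let $i_1<\dots<i_\ell$ be the
rows of such a strip, and set
$$
u_\kappa=\prod_{(i,j)\in\kappa}
\frac{k-i+1+\beta(j-1)}{\beta(\kappa_i-j+1)+\kappa'_j-i}\,.
$$

\begin{Theorem}\label{t_jack}
Let $\alpha>0$ and $k\in\N$, and suppose $\lambda$ or $\mu$ is a hook. Then
$d_{\lambda\mu}\ge0$, with strict inequality exactly when $(\lambda,\mu)$ is
$k$-close.

For $\lambda=(a+1,1^{\ell-1})$ and any real $k>0$,
\begin{equation}\label{explicit}
d_{\lambda\mu}=\frac{a!}{k\,(a\alpha+\ell)\,(1/\alpha)_a}
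\sum_{\kappa}u_\kappa\,\psi'_{\mu/\kappa}
\sum_{s=1}^{\ell}\left(\beta\kappa_{i_s}+k+s-i_s\right),
\end{equation}
where $\mu/\kappa$ ranges over vertical strips of size $\ell$ and $(x)_a$ is
the rising factorial. Every term is nonnegative if $k\in\N$ or $k\ge a$.
\end{Theorem}

\subsection{}

The proofs use a generating function for hooks that is built from two
exponentials in the power sums. Under a change of parameters, it becomes a sum
of products of one hook series and several row series, to which the Pieri rule
applies. The necessity of (c) rests on Matveev's proof \cite{Mat} of Kerov's
conjecture on positive specializations.

\section{Applications}

\subsection{Real ratios}

The dual Cauchy identity \cite[VI (5.4)]{Mac}
$$
\sum_\lambda P_\lambda(x;q,t)\,P_{\lambda'}(y;t,q)=\prod_{i,j}(1+x_iy_j)
$$
has a right-hand side that does not involve the parameters. Therefore
\begin{equation}\label{dual}
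P_{\mu'}(t,q)=\sum_\lambda c_{\lambda\mu}\,P_{\lambda'}(T,Q)\,,\qquad
P^{(1/\beta)}_{\mu'}=\sum_\lambda d_{\lambda\mu}\,P^{(k/\beta)}_{\lambda'}\,.
\end{equation}
Combining the second identity with the last assertion of
Theorem \ref{t_jack} gives the following

\begin{Corollary}
Let $\alpha,k>0$ be real. Then $d_{\lambda\mu}\ge0$ if $\lambda$ is a hook and
$k\ge\lambda_1-1$, or if $\mu$ is a hook and $k\ge\mu'_1-1$.
\end{Corollary}

\noindent
For $\alpha=1$, the first case is contained in \cite[Corollary 2.5.1]{AH}.

\subsection{Complements of hooks}

Suppose $\lambda$ and $\mu$ fit in a rectangle with $N$ rows and $m$ columns.
Let $\bar\lambda$ and $\bar\mu$ be their complements in it. Since
$$
P_{\bar\lambda}(x_1,\dots,x_N)=(x_1\cdots x_N)^m\,
P_\lambda(x_1^{-1},\dots,x_N^{-1})
$$
for all values of the parameters, we have
$c_{\lambda\mu}=c_{\bar\lambda\bar\mu}$ and
$d_{\lambda\mu}=d_{\bar\lambda\bar\mu}$. This proves

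\begin{Corollary}
Suppose $\bar\lambda$ or $\bar\mu$ is a hook. Then $d_{\lambda\mu}\ge0$ for all
$\alpha>0$ and $k\in\N$, and $c_{\lambda\mu}\ge0$ under condition
\textup{(c)}.
\end{Corollary}

\section{Proof of Theorems \ref{t_main} and \ref{t_jack}}

\subsection{}

Define
$$
G_{q,t}(z)=\exp\left(\sum_{n>0}\frac{1-t^n}{1-q^n}\,\frac{p_nz^n}{n}\right)
=\sum_{a\ge0}g_a\,z^a\,,\qquad
g_a=\frac{(t;q)_a}{(q;q)_a}\,P_{(a)}(q,t)\,,
$$
and
$$
h(z)=\prod_i(1-zx_i)^{-1}\,,\qquad E(w)=\prod_i(1+wx_i)\,.
$$
Thus $G_{t,t}=h$, and
\begin{equation}\label{shift}
G_{q,t}(qz)=G_{q,t}(z)\,\frac{h(tz)}{h(z)}\,.
\end{equation}
The next lemma restates a standard case of the Pieri rule, see also Kerov's
treatment of hooks in \cite{Ker}.

\begin{Lemma}\label{l_hook}
The quotient
$$
H_{q,t}(z,w)=\frac{G_{q,t}(z)\,E(w)-G_{q,t}(qz)\,E(tw)}{z+w}
$$
has the expansion
\begin{equation}\label{Hexp}
H_{q,t}(z,w)=\sum_{a,b\ge0}\gamma_{a,b}\,P_{(a+1,1^b)}(q,t)\,z^aw^b\,,\qquad
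\gamma_{a,b}=(1-q^at^{b+1})\,\frac{(t;q)_a}{(q;q)_a}\,.
\end{equation}
\end{Lemma}

\begin{proof}
For $a,b\ge1$, the product in the Pieri rule \cite[VI.6]{Mac} telescopes to
$$
e_b\,P_{(a)}=P_{(a+1,1^{b-1})}+
\frac{(1-q^a)(1-q^{a-1}t^{b+1})}{(1-q^at^b)(1-q^{a-1}t)}\,P_{(a,1^b)}\,.
$$
Hence
$$
(1-q^at^b)\,g_ae_b=\gamma_{a,b-1}\,P_{(a+1,1^{b-1})}+\gamma_{a-1,b}\,P_{(a,1^b)}\,.
$$
This also holds for $a=0$ or $b=0$ if the terms in which $\gamma$ has a
negative index are dropped. Now multiply by $z^aw^b$ and sum.
\end{proof}

\subsection{}\label{s_pieri}

The coefficient of $P_\mu$ in $g_aP_\kappa$ is positive if $\mu/\kappa$ is a
horizontal strip of size $a$, and zero otherwise \cite[VI (6.24)]{Mac}. We use
this in the following form.

\begin{Lemma}\label{l_prod}
Let $y_1,\dots,y_k>0$ and $\lambda=(a+1,1^b)$. The coefficient of $z^aw^b$ in
\begin{equation}\label{prod}
H_{q,t}(y_1z,y_1w)\,\prod_{i=2}^kG_{q,t}(y_iz)
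\end{equation}
is a nonnegative combination of the $P_\mu(q,t)$. The function $P_\mu(q,t)$
occurs in it if and only if \eqref{close1} holds.
\end{Lemma}

\begin{proof}
Nonnegativity follows from \eqref{Hexp} and the Pieri rule. A partition $\mu$
occurs exactly when it is obtained from some hook $\kappa$ with $b+1$ rows by
adding $k-1$ horizontal strips, possibly empty. This means that
$$
0\le\mu'_j-\kappa'_j\le k-1\quad\text{for all }j\,.
$$
These inequalities imply \eqref{close1}. Conversely, under \eqref{close1} they
are satisfied by $\kappa=(\mu_1,1^b)$.
\end{proof}

\subsection{}

We encode the change of parameters by a formal sum of positive real numbers,
with the multiplication $[x][y]=[xy]$. Namely, put
$$
A=(1-[T])(1-[q])\sum_{i,j\ge0}[Q^it^j]=\sum_xm_x\,[x]\,.
$$
The multiplicities $m_x$ are integers, and their support can accumulate only
at $0$. For $\operatorname{Re}s>0$ we have the absolutely convergent expansion
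\begin{equation}\label{As}
A(s):=\sum_xm_x\,x^s=\frac{(1-T^s)(1-q^s)}{(1-Q^s)(1-t^s)}\,.
\end{equation}

We write $A\ge0$ if all $m_x$ are nonnegative. In that case, letting
$s\to0^+$ in \eqref{As} shows that $A$ is a finite multiset whose cardinality
is the number $k$ in \eqref{defk}.

\begin{Lemma}\label{l_nec}
Condition \textup{(a)} implies $A\ge0$.
\end{Lemma}

\begin{proof}
Let $\rho$ be the specialization $p_n\mapsto A(n)$ of the algebra of symmetric
functions. The Cauchy identity \cite[VI (4.13)]{Mac} gives
$$
G_{Q,T}(z)=\sum_\mu b_\mu(q,t)\,\rho\big(P_\mu(q,t)\big)\,P_\mu(q,t)\,z^{|\mu|}
$$
with $b_\mu(q,t)>0$. So (a) says that $\rho$ is nonnegative on all
$P_\mu(q,t)$. By Matveev's theorem \cite{Mat}, for any such specialization
there are summable sequences $\xi_i,\eta_j\ge0$ with
\begin{equation}\label{matveev}
\rho(p_n)=\sum_i\xi_i^n-\frac{1-q^n}{1-t^n}\sum_j(-\eta_j)^n\,,\qquad n\ge2\,.
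\end{equation}

After expanding the denominator, the right-hand side takes the form
$\sum_xm'_x\,x^n$. Here $x$ runs over a bounded set of nonzero real numbers
that can accumulate only at $0$, and $\sum|m'_x\,x|<\infty$. Such an
expression is determined by its values for $n\ge2$, as one sees from the poles
of $\sum_xm'_x\,x^2/(1-xz)$. Therefore $m'_x=m_x$ for all $x$.

If some $\eta_j$ were positive, $m'_x$ would be nonzero at $x=-\max\eta_j$,
whereas $A$ is supported on positive numbers. So all $\eta_j$ vanish, and
$m_x$ is the number of $i$ with $\xi_i=x$.
\end{proof}

\subsection{}

For integer exponents, the following is a known fact about quotients of
$q$-integers, see \cite{BS}. We include the argument.

\begin{Lemma}\label{l_arith}
$A\ge0$ if and only if \textup{(c)} holds.
\end{Lemma}

\begin{proof}
In case \eqref{fam1}, $A$ is a product of two finite geometric sums. In case
\eqref{fam2}, the identity
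$$
1-[Q^it^j]=(1-[Q^i])+[Q^i]\,(1-[t^j])
$$
writes $A$ as a sum of two such products, one of which may be zero.

Conversely, suppose $A\ge0$. Then $A$ is finite, so $A(s)$ is entire. Clearing
denominators in \eqref{As} and setting $s=2\pi\sqrt{-1}/\log Q$ shows that one
of $T,q$ lies in $Q^\N$. In the same way, one of them lies in $t^\N$. Thus
either \eqref{fam1} holds, or one of the two, call it $u$, lies in
$Q^\N\cap t^\N$. In the second case write $u=t^b$ and let $v$ be the other
one. Then
$$
A=(1-[v])\sum_{i\ge0}\ \sum_{0\le j<b}[Q^it^j]\,.
$$
If $v$ were not of the form $Q^it^j$, this would give $m_v=-1$.
\end{proof}

\subsection{}

Assume from now on that (c) holds, so that $A$ is a multiset of $k$ positive
numbers. For a multiset $B$ we write
$$
G_B(z)=\prod_{y\in B}G_{q,t}(yz)\,.
$$
Equation \eqref{As} gives $G_{Q,T}=G_A$. By (c), either $T\in t^\N$ or
$q\in t^\N$.

Suppose first that $T=t^b$. Then
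\begin{equation}\label{QA}
[Q]\,A=A-\sum_{i=0}^{b-1}[t^i]+\sum_{i=0}^{b-1}[qt^i]\,.
\end{equation}
For $0\le j<b$ put
$$
B_j=A-\sum_{i=0}^{j}[t^i]+\sum_{i=0}^{j-1}[qt^i]\,.
$$
We claim that $B_j\ge0$. Only the multiplicities of the numbers $t^i$ with
$i\le j$ are in question. The difference
$$
[Q]\,A-B_j=-\sum_{i=j+1}^{b-1}[t^i]+\sum_{i=j}^{b-1}[qt^i]
$$
is supported on numbers smaller than $t^j$. So these multiplicities are the
same as in $[Q]A$, and are nonnegative. Thus $B_j$ is a multiset of $k-1$
elements.

The products $G_{B_j}$ satisfy
\begin{align*}
G_{q,t}(z)\,G_{B_0}(z)&=G_{Q,T}(z)\,,\\
G_{q,t}(qt^jz)\,G_{B_j}(z)&=G_{q,t}(t^{j+1}z)\,G_{B_{j+1}}(z)\,,\qquad j<b-1\,,\\
G_{q,t}(qt^{b-1}z)\,G_{B_{b-1}}(z)&=G_{Q,T}(Qz)\,,
\end{align*}
where the last line is \eqref{QA}. Consequently the sum
$$
\sum_{j=0}^{b-1}
\Big(G_{q,t}(t^jz)\,E(t^jw)-G_{q,t}(qt^jz)\,E(t^{j+1}w)\Big)\,G_{B_j}(z)
$$
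telescopes to the numerator of $H_{Q,T}$. Dividing by $z+w$, we obtain
\begin{equation}\label{tele}
H_{Q,T}(z,w)=\sum_{j=0}^{b-1}t^j\,H_{q,t}(t^jz,t^jw)\,G_{B_j}(z)\,.
\end{equation}
Each term is a positive multiple of a series of the form \eqref{prod}. By
Lemmas \ref{l_hook} and \ref{l_prod}, we have $c_{\lambda\mu}\ge0$ for every
hook $\lambda$, with strict inequality exactly under \eqref{close1}.

\subsection{}

Now suppose $T\notin t^\N$, so that $q=t^b$ for some $b\in\N$. Put
$C=\sum_{i=0}^{b-1}[t^i]$, and note that $G_C=h$. We have
$$
[Q]\,A=A-C+[T]\,C\,.
$$
The supports of $C$ and $[T]C$ are disjoint and $[Q]A\ge0$. Hence $B=A-C$ is a
multiset, of $k-b$ elements. From
$$
G_{Q,T}(z)=h(z)\,G_B(z)\,,\qquad G_{Q,T}(Qz)=h(Tz)\,G_B(z)
$$
we get
\begin{equation}\label{viaSchur}
H_{Q,T}(z,w)=H_{T,T}(z,w)\,G_B(z)\,.
\end{equation}

By Lemma \ref{l_hook},
$$
H_{T,T}(z,w)=\sum_{i,j\ge0}(1-T^{i+j+1})\,s_{(i+1,1^j)}\,z^iw^j\,.
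$$
So each coefficient of $H_{T,T}$ is a positive multiple of the corresponding
coefficient of $H_{t,t}$. The series $h(z)=G_C(z)$ and $h(tz)=G_C(tz)$ have
$b-1$ factors in common, and therefore
$$
H_{t,t}(z,w)=H_{q,t}(z,w)\,\prod_{i=1}^{b-1}G_{q,t}(t^iz)\,.
$$
In particular, $H_{T,T}$ and $H_{t,t}$ have nonnegative expansions in the
$P_\mu(q,t)\,z^iw^j$, with the same nonzero terms. By the Pieri rule, this
remains true after both are multiplied by $G_B$. But $H_{t,t}\,G_B$ has the
form \eqref{prod}. Thus \eqref{viaSchur} leads to the same conclusion as
\eqref{tele}.

\subsection{}

Condition (c) and the number $k$ are unchanged by the substitution
$$
(Q,T,q,t)\mapsto(t,q,T,Q)\,.
$$
By \eqref{dual}, the result for hooks $\lambda$ therefore implies the result
for hooks $\mu$, with \eqref{close1} replaced by \eqref{close2}. So (c) implies
(b) and the last assertion of the theorem. Clearly (b) implies (a), and (a)
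implies (c) by Lemmas \ref{l_nec} and \ref{l_arith}. Theorem \ref{t_main} is
proved.

\subsection{}

We turn to Theorem \ref{t_jack}. Set $q=t^\alpha$ and let $t\to1$. Then
$G_{q,t}$ tends to $G_\alpha=h^{1/\alpha}$, and $H_{q,t}/(1-t)$ tends to
\begin{align}
H_\alpha(z,w)&=\frac{(\alpha z\partial_z+w\partial_w)\,G_\alpha(z)E(w)}{z+w}\notag\\
&=G_\alpha(z)\,E(w)\sum_i\frac{x_i}{(1-zx_i)(1+wx_i)}\,.\label{Halpha}
\end{align}
Lemma \ref{l_hook} becomes
\begin{equation}\label{Hjack}
H_\alpha(z,w)=\sum_{a\ge0,\ \ell\ge1}(a\alpha+\ell)\,\frac{(1/\alpha)_a}{a!}\,
P^{(\alpha)}_{(a+1,1^{\ell-1})}\,z^aw^{\ell-1}\,.
\end{equation}

Since $G_\alpha=G_\beta^{\,k}$, formula \eqref{Halpha} gives
$$
H_\alpha=H_\beta\,G_\beta^{\,k-1}\,.
$$
The Pieri coefficients of Jack polynomials are also positive exactly on
horizontal strips \cite[Theorem 6.1]{St}. So for $k\in\N$ the argument of
Section \ref{s_pieri} applies to this product. Together with \eqref{dual}, it
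proves the first part of the theorem.

\subsection{}

To prove \eqref{explicit}, we work in $N\ge|\lambda|$ variables. By
\cite[Theorem 3.1]{St}, the polynomial $P^{(\beta)}_\mu$ is an eigenfunction of
$$
D=\frac\beta2\sum_ix_i^2\partial_i^2+\sum_{i\ne j}\frac{x_i^2}{x_i-x_j}\,\partial_i
$$
with eigenvalue
$$
\varepsilon_\mu=\sum_{(i,j)\in\mu}\big(\beta(j-1)+N-i\big)\,.
$$
For symmetric $f$ and $g$ we have
$$
D(fg)-f\,Dg-g\,Df=\beta\sum_ix_i^2\,\partial_if\,\partial_ig\,.
$$
Take $f=G_\alpha(z)$ and $g=E(w)$. By \eqref{Halpha}, the right-hand side is
$$
k\,fg\sum_i\frac{zwx_i^2}{(1-zx_i)(1+wx_i)}=k\,wH_\alpha-k\,w\partial_w(fg)\,.
$$

The Cauchy identity and the evaluation formula \cite[VI (10.20)]{Mac} give
$$
G_\alpha=G_\beta^{\,k}=\sum_\kappa u_\kappa\,P^{(\beta)}_\kappa\,z^{|\kappa|}\,.
$$
This holds for $k\in\N$, and hence for all real $k$ by polynomiality at fixed
$\beta$. Also $e_\ell=P^{(\beta)}_{(1^\ell)}$. Taking the coefficient of
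$z^aw^\ell$, we find
$$
k\,[z^aw^{\ell-1}]\,H_\alpha=\sum_{|\kappa|=a}\sum_\mu
u_\kappa\,\psi'_{\mu/\kappa}
\left(\varepsilon_\mu-\varepsilon_\kappa-\varepsilon_{(1^\ell)}+k\ell\right)
P^{(\beta)}_\mu\,.
$$
The expression in parentheses equals $\sum_s(\beta\kappa_{i_s}+k+s-i_s)$.
Comparison with \eqref{Hjack} gives \eqref{explicit}.

It remains to check the signs. The rows above row $i_s$ that receive no box
are nonempty rows of $\kappa$, and there are $i_s-s$ of them. Hence
$i_s-s\le\kappa'_1$, and the terms with $\kappa'_1\le k$ are nonnegative. If
$k\ge a$, there are no other terms. If $k\in\N$, the other terms vanish,
because the box $(k+1,1)$ contributes a zero factor to $u_\kappa$. This
finishes the proof of Theorem \ref{t_jack}.

\end{document}
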